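# The half-order gap for convection-dominated problems: a barrier for local methods, and a primal–dual method that removes it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabilized finite elements of degree $k$ for convection-dominated problems converge in $L^2$ with order $k+\frac12$. Whether some method attains order $k+1$ on general meshes, uniformly in the diffusion, is a long-standing question. We show that no local method of fixed complexity does, even on uniform meshes. If the source is tested with piecewise polynomials of degree $m\ge k$, the best possible order is exactly $k+1-\frac{k+1}{k+m+2}$. A primal–dual method attains this order with a constant independent of $m$, so it has order $k+1$ when $m\approx\log(1/h)$. The barrier also holds for the Navier–Stokes equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polyhedron with boundary $\Gamma$. Fix $k\ge1$ and put $s=k+1$. Consider

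$$Lu:=-\varepsilon\Delta u+b\cdot\nabla u+cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\tag{1}$$

where $0<\varepsilon\le1$, $b,c\in C^s(\overline\Omega)$ and $c-\frac12\operatorname{div}b\ge c_0>0$. We write $\|\cdot\|_E$ for the $L^2(E)$ norm, and $\|\cdot\|_{l,E}$, $|\cdot|_{l,E}$ for the $H^l(E)$ norm and seminorm. We omit $E$ when $E=\Omega$.

**The open problem.** Is there a finite element method of degree $k$ that satisfies

$$\|u-u_h\|\le Ch^{k+1}\|u\|_{k+1}\tag{2}$$

on general shape-regular meshes, with $C$ independent of $\varepsilon$? See the problem surveys of Roos and Stynes [2] and of John, Knobloch and Novo [3]. García-Archilla, John and Novo [4] record the corresponding question for the Navier–Stokes equations as open.

**Best previous results.** For $\varepsilon\le h$, the best general bound is $Ch^{k+1/2}\|u\|_{k+1}$. It holds for streamline diffusion [5], discontinuous Galerkin [6] and interior penalty methods [7], among others. The same order is the best robust one in the survey [4]. Peterson [8] and Zhou [9] showed on specially built meshes that the half order is really lost by particular methods. Order $k+1$ is known on special meshes [10] or for smoother solutions [11]. The quasi-optimality result of [12] includes a trace unknown measured in a stronger norm, and does not give (2).

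**What is new.**

1. Estimate (2) fails for *every* local method of fixed complexity, linear or nonlinear, already on uniform meshes (Theorem 1). The same holds for the periodic Navier–Stokes equations (Theorem 2).
2. Among methods that test $f$ with piecewise polynomials of degree $m\ge k$, the best order for $u\in W^{k+1,\infty}$ is exactly
$$k+1-\frac{k+1}{k+m+2}$$
(Theorems 1 and 3). For $m=k$ this is the classical $k+\frac12$. For every $m>k$ our method exceeds that order.
3. With $m\approx\log(1/h)$, our method has order $k+1$ for $u\in W^{k+1,\infty}$ on every shape-regular mesh. It satisfies (2) itself under a mild boundary grading that needs only $O(h^{-d})$ elements (Corollary 4). This growth of $m$ is necessary up to a factor $\log\log(1/h)$.

**Sources of the ideas.** The method uses the principle that Wang and Wang [1] applied to the elliptic Cauchy problem: *minimize the lack of smoothness of a weak function, subject to the equation as a constraint*. See also Burman [13]. We penalize the jumps of all derivatives up to order $k$. This controls a discrete $H^{k+1}$ seminorm, so the equation only has to control the scales above a length $\delta\ge h$.

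We also use adjoint test norms as in [11, 14], Friedrichs' commutator argument [15], and a translation argument in the spirit of Savaré [16]. The lower bounds use indistinguishable data, as in information-based complexity [17]. The outcome parallels the pollution effect for the Helmholtz equation and its removal by a logarithmic polynomial degree [18, 19].

## 2. Results

### 2.1. The barrier

Here $\Omega=Q=(0,1)^d$ and $D=(\frac14,\frac34)^d$. Let $1/h\in\mathbb N$, and consider the cells $Q_j=x_j+hQ$ with $x_j=hj$, $j\in\mathbb Z^d$. For given $h$ and $\varepsilon$, a *method* is any map $\mathcal A$ from sources $f$ to $L^2(\Omega)$. A function $F$ is *invisible* if $\mathcal A(f+F)=\mathcal A(f)$ for all $f$.

* The method is **$M$-local** ($M\ge1$) if there are $M$ linear functionals on $C_c^\infty(Q)$ such that $\psi((\cdot-x_j)/h)$ is invisible whenever they all vanish at $\psi$ and $Q_j\subset D$. The functionals may depend arbitrarily on $h,\varepsilon,b,c$.
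* The method has **load degree $m$** if the cells in $D$ are split into elements by one fixed pattern, and every smooth function supported in one such element and orthogonal to $P_m$ is invisible.

Nothing is assumed outside $D$.

The first class contains every scheme that reads $f$ through boundedly many local test functions or quadrature points and treats identical cells identically. This includes exponential fitting, residual-free bubbles and local optimal test functions. If the coefficients are constant on $D$, the degree-$k$ methods of [5, 6, 7] have load degree $k$. Some restriction on methods is necessary, since interpolating the exact solution trivially gives (2).

**Theorem 1.** Let $c=1$. There are a field $b\in C_c^\infty(\Omega)^d$, constant near $\overline D$ and with $|\operatorname{div}b|\le1$, and constants $c_1,C_1>0$ with the following property. Let $0<\varepsilon\le h^2$. Let $\mathcal A$ be $M$-local, or let it have load degree $m$ and put $M=m+1$. If $C_1M^2h^{1/(M+s)}\le\frac12$, then some $u\in C^\infty(\overline\Omega)\cap H_0^1(\Omega)$ with $\|u\|_{C^s}=1$ satisfies

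$$\|u-\mathcal A(Lu)\|\ge c_1M^{-2s}\,h^{\,s-\frac{s}{M+s}}.$$

In particular, an $O(h^{k+1})$ bound forces $M^2h^{1/(M+s)}$ to stay away from zero. Hence $M$ must be at least a constant times $\log(1/h)/\log\log(1/h)$.

Next consider

$$\partial_tu-\varepsilon\Delta u+u\cdot\nabla u+\nabla p=f,\qquad\operatorname{div}u=0\qquad\text{on }[0,1]\times\mathbb R^2/\mathbb Z^2.$$

Define the two classes as above, with vector-valued $\psi$ multiplied by arbitrary smooth functions of time. The method may know $u(0)$ exactly.

**Theorem 2.** Fix $M$ or $m$. Put $M'=M+1$ for $M$-local methods, and $M'=m+1$ for load degree $m$. There is $c_2>0$ such that, for small $h$ and $0<\varepsilon\le h^2$, every such method has an $L^\infty(0,1;L^2)$ velocity error of at least $c_2h^{s-s/(M'+s)}$ on some smooth solution. This solution has $p=0$, and $\max_{j\le s}\sup_t\|\partial_t^ju\|_{C^s}$ is bounded independently of $h$ and $\varepsilon$.

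For load degree $k$ the exponent is again $k+\frac12$.

### 2.2. The method

Return to the general problem (1). Let $\mathcal T$ be a conforming shape-regular simplicial mesh with diameters $h_T\le h<1$. It need not be quasi-uniform. Each face $F$ has diameter $h_F$, a fixed normal $n$, a jump $[\cdot]$ and an average $\{\cdot\}$. On $\Gamma$ the normal is outward, and the jump and average equal the trace.

Let $V_h\subset H_0^1(\Omega)$ be the continuous piecewise polynomials of degree $k$. Let $W_h$ be the discontinuous piecewise polynomials of degree $m\ge k$. Put

$$\delta=h^{1-\frac1{m+s+1}},\qquad\text{so that}\qquad h\le\delta\le h^{3/4},\quad h^{s-1}(h/\delta)^{m+1}=\delta^s.\tag{3}$$

We treat two cases, each with a weight $\mu\ge1$.

* **Case I.** The mesh is arbitrary, and $\mu(x)=1+\delta^{1/2}/(\delta+\operatorname{dist}(x,\Gamma))$. Then $\|\mu\|\le C$.
* **Case II.** We take $\mu=1$, and the mesh satisfies $h_T\le h\max\{\operatorname{dist}(T,\Gamma)^{2/7},h^{1/3}\}$.

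Case II can be met with $O(h^{-d})$ elements. Start from a suitably labelled coarse mesh and repeatedly bisect the elements that violate the condition. The number of marked elements is at most $Ch^{-d}\int_\Omega\operatorname{dist}(x,\Gamma)^{-2d/7}dx\le Ch^{-d}$. Restoring conformity costs only a constant factor [20].

The weight varies by a bounded factor on each element patch. Let $\mu_T,\mu_F$ be its values at barycentres.

Following [1], a *weak function* is a triple $q=\{q_0,q_b,q_n\}$ of $L^2$ functions on $\Omega$, on the interior faces, and on all faces, respectively. With $L^*w=-\varepsilon\Delta w-\operatorname{div}(bw)+cw$, set

$$B(q,w)=\sum_T(q_0,L^*w)_T+\sum_{F\not\subset\Gamma}(q_b,[(\varepsilon\nabla w+bw)\cdot n])_F-\sum_F\varepsilon(q_n,[w])_F,$$

$$|||q|||^2=\sum_T\mu_T^2h_T^{-2s}\|q_0\|_T^2+\sum_{F\not\subset\Gamma}\mu_F^2h_F^{1-2s}\|q_b\|_F^2+\sum_F\mu_F^2h_F^{3-2s}\|q_n\|_F^2.$$

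We identify a piecewise $H^2$ function $v\in H_0^1$ with the triple $\{v,v|_F,\{\partial_nv\}\}$. Integration by parts gives

$$B(v,w)=\sum_T(Lv,w)_T+\sum_{F\not\subset\Gamma}\varepsilon([\partial_nv],\{w\})_F.\tag{4}$$

The stabilizer is

$$|v|_S^2=\sum_{F\not\subset\Gamma}\mu_F^2S_F(v)^2,\qquad S_F(v)^2=\sum_{l=1}^kh_F^{2(l-s)+1}\|[\partial_n^lv]\|_F^2.$$

**Method.** Minimize $|v|_S^2+|||q-v|||^2$ over $v\in V_h$ and weak functions $q$, subject to $B(q,w)=(f,w)$ for all $w\in W_h$. Let $u_h$ be the minimizing $v$.

The variable $q$ can be eliminated. The quantity $\|w\|_*=\sup_qB(q,w)/|||q|||$ is given by

$$\|w\|_*^2=\sum_T\frac{h_T^{2s}}{\mu_T^2}\|L^*w\|_T^2+\sum_{F\not\subset\Gamma}\frac{h_F^{2s-1}}{\mu_F^2}\|[(\varepsilon\nabla w+bw)\cdot n]\|_F^2+\sum_F\frac{\varepsilon^2h_F^{2s-3}}{\mu_F^2}\|[w]\|_F^2.$$

It is a norm on $W_h$, because $\|w\|_*=0$ implies $w\in H_0^1$ and $L^*w=0$. Hence $u_h$ minimizes

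$$\mathcal J(v)=|v|_S^2+\sup_{0\ne w\in W_h}\frac{|(f,w)-B(v,w)|^2}{\|w\|_*^2}.\tag{5}$$

The minimizer is unique, since $V_h\subset W_h$ and $B(v,v)\ge c_0\|v\|^2$ on $V_h$. It is computed, with a multiplier $\lambda_h\in W_h$, from the sparse symmetric system

$$(\lambda_h,w)_*+B(u_h,w)=(f,w),\qquad B(v,\lambda_h)-(u_h,v)_S=0\qquad(w\in W_h,\ v\in V_h).$$

**Theorem 3.** There are $C,h_0>0$, depending only on $\Omega,k,b,c$ and the shape regularity, such that in both cases

$$\|u-u_h\|\le C\,h^{\,k+1-\frac{k+1}{k+m+2}}\,\|\mu D^{k+1}u\|$$

for all $h\le h_0$, $m\ge k$, $0<\varepsilon\le1$ and $u\in H^{k+1}\cap H_0^1$.

The method has load degree $m$, so the exponent is optimal by Theorem 1. If $m\ge\log(1/h)$, then $h^{-s/(m+s+1)}\le e^s$. This gives the following.

**Corollary 4.** Let $m=\max\{k,\lceil\log(1/h)\rceil\}$ and $h\le h_0$. Uniformly in $\varepsilon\in(0,1]$,

$$\|u-u_h\|\le Ch^{k+1}|u|_{W^{k+1,\infty}}\ \text{ in Case I},\qquad\|u-u_h\|\le Ch^{k+1}|u|_{k+1}\ \text{ in Case II}.$$

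The system has $O(\#\mathcal T\,\log^d(1/h))$ unknowns.

We assume exact integration and make no claim about the cost of solving the system. Below, $\lesssim$ hides constants independent of $h,\varepsilon,m,M$ and of the functions involved.

## 3. Proofs of the lower bounds

We construct an invisible source that oscillates on the mesh scale but has a small component varying slowly along the flow. Transport damps the oscillation by a factor $h$, and does not damp the slow component.

### Proof of Theorem 1

**The coefficients.** Let $b_0=\beta(1,\sqrt2)$ if $d=2$, and $b_0=\beta(1,\sqrt2,\sqrt3)$ if $d=3$. Let $b=\chi b_0$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline D$. For a small fixed $\beta>0$ we have $|\operatorname{div}b|\le1$ and

$$\|L^{-1}r\|_{C^s}\lesssim\|r\|_{C^s}\qquad(r\in C_c^\infty(\Omega)).\tag{6}$$

To see this, reflect $r$ oddly, and $b$ as a vector field, to the torus $\mathbb R^d/2\mathbb Z^d$. The periodic solution $e$ is smooth and odd, so it solves the Dirichlet problem. The maximum principle, applied to the differentiated equations, gives $\|e\|_{C^s}\le\|r\|_{C^s}+C\beta\|e\|_{C^s}$. This proves (6).

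For $0\ne n\in\mathbb Z^3$, the product of the four numbers $n_1\pm n_2\sqrt2\pm n_3\sqrt3$ is a nonzero integer. Therefore

$$|b_0\cdot n|\gtrsim|n|^{-3}\qquad(0\ne n\in\mathbb Z^d).\tag{7}$$

Fix a unit vector $\omega\perp b_0$.

**An invisible bump.** Fix $\psi_0\ge0$ with integral $1$, supported inside $Q$, and inside one element of the pattern if there is one. Choose it in the Gevrey class $\|\psi_0\|_{C^l}\le C^{l+1}(l!)^2$.

There is a real polynomial $\pi$ of degree at most $M$, with largest coefficient of modulus $1$, such that the rescaled copies of $\psi=\pi(\partial_\omega)\psi_0$ are invisible. For an $M$-local method, this means solving $M$ homogeneous equations in $M+1$ unknowns. For load degree $m$, take $\pi(X)=X^{m+1}$. In both cases

$$\Lambda:=\|\psi\|_{C^{s+10}}\le(CM)^{2M}.$$

Put $\tau=C_1M^2h^{1/(M+s)}\in[h,\frac12]$. The coefficients of a polynomial of degree at most $M$ are bounded by $C^M$ times its maximum modulus on $[0,1]$. So some $\theta\in[0,\tau]$ has $|\pi(i\theta)|\ge(\tau/C)^M$.

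Let $P$ be the $\mathbb Z^d$-periodic extension of $e^{-i\theta\omega\cdot y}\psi(y)$. Its mean is

$$P_0=\pi(i\theta)\int e^{-i\theta\omega\cdot y}\psi_0(y)\,dy.$$

The integral has real part at least $\frac12$, because $\theta\le\frac12$. For large $C_1$ it follows that

$$|P_0|\tau^s\ge\tfrac12C^{-M}(C_1M^2)^{M+s}h\ge C_1\Lambda h.\tag{8}$$

**The source.** Fix a real $a\in C_c^\infty(D)$ with $\|a\|=1$. Let $a_h=a(x_j)$ on $Q_j$, and let $E(x)=e^{i\theta\omega\cdot x/h}$. Define

$$F=a_hE\,P(\cdot/h)=\sum_ja(x_j)E(x_j)\,\psi((\cdot-x_j)/h).$$

For large $C_1$, the hypothesis makes $h$ so small that only cells in $D$ occur. Thus all real multiples of $\operatorname{Re}F$ and $\operatorname{Im}F$ are invisible.

By (7) and Fourier series, there is a periodic $G$ with $b_0\cdot\nabla G=P-P_0$ and $\|G\|_{C^{s+3}}\lesssim\Lambda$. Put $e_1=haE\,G(\cdot/h)$. Since $b_0\cdot\nabla E=0$,

$$F=Le_1+P_0aE+r,\tag{9}$$

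where

$$r=(a_h-a)E\,P(\cdot/h)-h(b_0\cdot\nabla a+a)E\,G(\cdot/h)+\varepsilon\Delta e_1.$$

The function $r$ is smooth, because $P$ vanishes near cell boundaries. From $|a_h-a|\lesssim h$ and $\varepsilon\le h^2$ we obtain

$$\|e_1\|_{C^l}+\|r\|_{C^l}\lesssim\Lambda h^{1-l}\qquad(0\le l\le s+1).\tag{10}$$

**Conclusion.** Let $e=L^{-1}F$. By (6) and (8)–(10),

$$\|e\|_{C^s}\lesssim|P_0|(\tau/h)^s+\Lambda h^{1-s}\lesssim|P_0|(\tau/h)^s.$$

Also $\|L^*(aE)\|\lesssim1$, since $b_0\cdot\nabla E=0$ and $\varepsilon\le h^2$. Taking the complex inner product of (9) with $aE$ gives

$$(e,L^*(aE))=(F,aE)=P_0+O(\Lambda h).\tag{11}$$

By (8), $\Lambda h\le|P_0|/C_1$. Hence $\|e\|\gtrsim|P_0|$ for large $C_1$.

Normalizing the real or the imaginary part of $e$, we obtain $u$ with $\|u\|_{C^s}=1$ and $\|u\|\gtrsim(h/\tau)^s$. Since $\mathcal A(Lu)=\mathcal A(-Lu)$, the error is at least $\|u\|$ for one of $\pm u$. ∎

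### Proof of Theorem 2

Repeat the construction with $\mathcal L=\partial_t+b_0\cdot\nabla-\varepsilon\Delta$ and $a\in C_c^\infty((0,1)\times D)$, using space-time inner products.

Choose $\pi$ of degree at most $M'-1$ so that $\nabla^\perp\psi$ is invisible. For load degree $m$, take $\pi=X^m$. Define $\tau$ with $M'$ in place of $M$. Applying the coefficient bound to $X\pi(X)$, choose $\theta$ so that $\gamma:=\theta|P_0|$ satisfies $\gamma\tau^s\ge C_1\Lambda h$. Formulas (9) and (10) remain valid, with $b_0\cdot\nabla a+\partial_ta$ in place of $b_0\cdot\nabla a+a$.

Solve $\mathcal L\Psi=F$ with $\Psi(0)=0$, and put $e=h\nabla^\perp\Psi$. The maximum principle and (10) with $l=s+1$ give

$$\sup_t\|e\|_{C^s}\lesssim h|P_0|\big(1+(\theta/h)^{s+1}\big)+\Lambda h^{1-s}\lesssim\gamma(\tau/h)^s.$$

The same bound holds for $\partial_t^je$, $j\le s$, since differentiation in time only replaces $a$ by $\partial_t^ja$. As in (11),

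$$|(h\partial_\omega\Psi,\mathcal L^*(aE))|=|(F,h\partial_\omega(aE))|=\gamma+O(\Lambda h).$$

So $\|e\|_{L^2(L^2)}\gtrsim\gamma$.

Replace $e$ by its real or imaginary part, normalized so that $\max_{j\le s}\sup_t\|\partial_t^je\|_{C^s}=1$ and $\|e\|_{L^2(L^2)}\gtrsim(h/\tau)^s$. Then $u_\pm=b_0\pm e$ solve the Navier–Stokes equations with zero pressure, the same initial value, and sources $f_\pm=e\cdot\nabla e\pm\mathcal Le$. The difference $f_+-f_-$ is invisible. The method therefore returns the same output for both, and its error is at least $\|e\|_{L^\infty(L^2)}$ for one of them. ∎

## 4. Uniform estimates for the adjoint problem

Write $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<t\}$. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\zeta_i\}$ on $\overline\Omega$, closed balls $B_i\subset B(0,1)$, and constants $\kappa,t_*>0$ with the following property. For $x\in U_i:=\overline\Omega\cap\operatorname{supp}\zeta_i$, $y\in B_i$ and $0<t\le t_*$,

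$$x+ty\in\Omega\setminus\Omega_{\kappa t}.\tag{12}$$

Functions in $H_0^1$ are extended by zero.

**Lemma 5.** Let $z\in H_0^1$ and $L^*z=g\in L^2$.

* (a) $\|z\|+\varepsilon^{1/2}\|\nabla z\|+\varepsilon^{3/2}\|\Delta z\|+\|L^*(\zeta_iz)\|\lesssim\|g\|$.
* (b) If $\operatorname{supp}z\subset U_i$, $y\in B_i$ and $t\le t_*$, then $\varepsilon\|\nabla z(\cdot-ty)-\nabla z\|\lesssim t^{1/2}\|g\|$.
* (c) For all $t>0$, $\varepsilon\|\nabla z\|_{\Omega_t}+\varepsilon t^{-1}\|z\|_{\Omega_t}\lesssim t^{1/2}\|g\|$.
* (d) There is $\sigma$ with $\|\sigma\|_\Gamma\lesssim\|g\|$ such that $(L\psi,z)=(\psi,g)+(\psi,\sigma)_\Gamma$ for all $\psi\in C^\infty(\overline\Omega)$.
* (e) If $\Sigma$ is a slab of width $t$ with unit normal $\nu$, then $\|(b\cdot\nu)z\|_\Sigma\lesssim t^{1/2}\|g\|$.

*Proof.* (a) Use the energy estimate, then the equation, and then the product rule

$$L^*(\chi z)=\chi g-2\varepsilon\nabla\chi\cdot\nabla z-(\varepsilon\Delta\chi+b\cdot\nabla\chi)z.\tag{13}$$

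(b) By (12), $z'=z(\cdot-ty)$ lies in $H_0^1$, and $\|\nabla z'\|=\|\nabla z\|$. Hence

$$\|\nabla(z-z')\|^2=2(\nabla z,\nabla(z-z'))=-2(\Delta z,z-z')\le2t\|\Delta z\|\|\nabla z\|\lesssim t\varepsilon^{-2}\|g\|^2.$$

(c) Apply (b) to each $\zeta_iz$, whose translate vanishes on $\Omega_{\kappa t}$. This bounds the gradient for small $t$, and (a) covers the remaining $t$. Then use the strip Poincaré inequality $\|z\|_{\Omega_t}\lesssim t\|\nabla z\|_{\Omega_{Ct}}$.

(d) We have $(L\psi,z)-(\psi,g)=N(\psi):=\varepsilon(\nabla\psi,\nabla z)+\varepsilon(\psi,\Delta z)$. The functional $N$ vanishes on $H_0^1$. So we may replace $\psi$ by $\psi\,(1-\operatorname{dist}(\cdot,\Gamma)/t)_+$ and let $t\to0$. By (c),

$$|N(\psi)|\le\limsup_{t\to0}\varepsilon t^{-1}\|\psi\|_{\Omega_t}\|\nabla z\|_{\Omega_t}\lesssim\|\psi\|_\Gamma\|g\|.$$

The Riesz theorem gives $\sigma$.

(e) Put $b_\nu=b\cdot\nu$. First let $\Sigma=\{a<x\cdot\nu<a+\varepsilon\}$, and set $\varphi=b_\nu\min\{1,(x\cdot\nu-a)_+/\varepsilon\}$. Test the equation with $\varphi z$. We have

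$$(z,b\cdot\nabla(\varphi z))=\tfrac12\int_\Omega(b\cdot\nabla\varphi-\varphi\operatorname{div}b)z^2,\qquad\nabla\varphi=\varepsilon^{-1}b_\nu1_\Sigma\,\nu+O(1).$$

Together with (a), this gives

$$\varepsilon^{-1}\|b_\nu z\|_\Sigma^2\lesssim\|g\|^2+\|b_\nu z\|_\Sigma\|\nabla z\|.$$

By Young's inequality and (a), $\varepsilon^{-1}\|b_\nu z\|_\Sigma^2\lesssim\|g\|^2$. The one-dimensional trace inequality now yields

$$\|b_\nu z\|^2_{\{x\cdot\nu=a\}}\lesssim\varepsilon^{-1}\|b_\nu z\|_\Sigma^2+\varepsilon\|\nabla(b_\nu z)\|^2\lesssim\|g\|^2.$$

Integrate over $a$ in an interval of length $t$. ∎

**Lemma 6.** For $0<t\le1$ there is a smooth function $0\le\vartheta_t\le1$, equal to $1$ on $\Gamma$ and to $0$ on $\Omega\setminus\Omega_t$, such that $\|L^*(\vartheta_tz)\|\lesssim t^{-1/2}\|g\|$ for all $z,g$ as in Lemma 5.

*Proof.* Let $\varrho_t$ be a standard mollifier of radius $t$. By the exterior cone condition, $\varrho_t*1_{\Omega^c}\ge c'>0$ on $\Gamma$. Set $\vartheta_t=\Theta(\varrho_t*1_{\Omega^c})$, where $\Theta$ is a fixed smooth cutoff with $\Theta(0)=0$ and $\Theta=1$ on $[c',\infty)$. Then $|D^l\vartheta_t|\lesssim t^{-l}$ for $l\le2$.

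The gradient of the convolution is $\int_\Gamma\varrho_t(x-y)n(y)\,dS_y$. Hence

$$|b\cdot\nabla\vartheta_t|\lesssim t^{-1}\sum_P|b\cdot n_P|\,1_{\Sigma_P}.$$

Here $P$ runs over the flat faces of $\Omega$, and $\Sigma_P$ is the slab of width $2t$ around the plane of $P$. Now apply (13) and Lemma 5(c), (e). ∎

## 5. Smoothing and approximation

**Kernels.** For each $i$ and $m$ there is $\rho_i\in C_c^\infty(B_i)$ such that

$$\begin{gathered}\int\rho_i=1,\qquad\int y^\alpha\rho_i=0\quad(1\le|\alpha|\le2s),\\ \|\rho_i\|_{C^1}\lesssim1,\qquad\|\partial^\alpha\rho_i\|_{L^1}\lesssim(Cm)^{|\alpha|}\quad(|\alpha|\le m+1).\end{gathered}\tag{14}$$

Indeed, let $r$ be the radius of $B_i$. Let $\eta_m$ be the $(m+1)$-fold convolution of $\varrho_{r/(2m+2)}$. Placing at most one derivative on each factor gives the last bound for $\eta_m$.

Put $\rho_i=(p\eta)*\eta_m$, where $\eta\ge0$ is a fixed bump in the concentric ball of radius $r/2$, and $p\in P_{2s}$. The moment conditions form a unit triangular system with bounded entries for the moments of $p\eta$. These moments determine $p$ through a fixed Gram matrix. So $p$ is bounded independently of $m$, and (14) follows.

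For $t\le t_*$ and $x\in U_i$, define

$$Kv(x)=\int\rho_i(y)v(x+ty)\,dy,\qquad\mathcal C=KL-LK.$$

**Lemma 7.** The operators $K$ and $\mathcal C$ extend to $v\in L^2(\Omega)$. For measurable $E\subset U_i$, with $t$-neighbourhood $E'$ in $\Omega$,

$$\|Kv\|_E+\|\mathcal Cv\|_E\lesssim\|v\|_{E'},\qquad\|Kv\|_{\Gamma\cap U_i}\lesssim t^{-1/2}\|v\|_{\Omega_t}.\tag{15}$$

For $v\in H^s(\Omega)$,

$$\|Kv-v\|_{U_i}+\|\mathcal Cv\|_{U_i}\lesssim t^s\|v\|_s,\qquad\|Kv-v\|_{\Gamma\cap U_i}\lesssim t^{s-1/2}|v|_{s,\Omega_t}.\tag{16}$$

*Proof.* By density, take $v$ smooth. Since $K$ commutes with $\Delta$,

$$\mathcal Cv(x)=\int\rho_i(y)\Big[(b(x+ty)-b(x))\cdot\nabla v(x+ty)+(c(x+ty)-c(x))v(x+ty)\Big]dy.$$

Write $\nabla v(x+ty)=t^{-1}\nabla_y(v(x+ty))$ and integrate by parts. As $b$ is Lipschitz,

$$|Kv(x)|+|\mathcal Cv(x)|\lesssim\int_{B_i}|v(x+ty)|\,dy.$$

Cauchy–Schwarz and Fubini give (15).

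For (16), Taylor expansion along the segments $[x,x+ty]$ is allowed by (12). In $\mathcal Cv$, first replace $\nabla v(x+ty)$ and $v(x+ty)$ by their Taylor polynomials of degree $s-2$. Then replace the coefficient differences, which are $O(t)$, by their Taylor polynomials of degree $s-1$. Each replacement costs $O(t^s\|v\|_s)$ in $L^2(U_i)$. What remains is a polynomial in $y$ of degree at most $2s$ with no constant term, which $\rho_i$ annihilates.

Similarly,

$$|Kv(x)-v(x)|^2\lesssim t^{2s-1}\int_{B_i}\int_0^t|D^sv(x+t'y)|^2\,dt'\,dy.$$

Integration over $U_i$ gives the volume bound. On each flat part of $\Gamma\cap U_i$, the map $(x,t')\mapsto x+t'y$ is injective into $\Omega_t$. Its Jacobian is $|y\cdot n|\ge\kappa$, by (12). This gives the boundary bound. ∎

Put $N_T(\xi)=\sum_{l=0}^2h_T^l|\xi|_{l,T}$.

**Lemma 8.** For $\phi\in C^\infty(\overline T)$ there is $w\in P_m$ such that $\phi-w\perp P_k$ in $L^2(T)$ and

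$$N_T(\phi-w)\lesssim\frac{(dh_T)^{m+1}}{(m-1)!}|\phi|_{m+1,T}.$$

*Proof.* Let $\Pi^m\phi$ be the Taylor polynomial of degree $m$, averaged over all base points $y\in T$. For $n\ge1$,

$$(\psi-\Pi^{n-1}\psi)(x)=\frac1{|T|}\int_T\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\big(((x-y)\cdot\nabla)^n\psi\big)(y+t(x-y))\,dt\,dy.$$

Take the $L^2(T)$ norm. Change variables in $x$ when $t\ge\frac12$, and in $y$ otherwise. This gives

$$\|\psi-\Pi^{n-1}\psi\|_T\le2^{d/2}\frac{(dh_T)^n}{n!}|\psi|_{n,T},$$

which also holds for $n=0$ with $\Pi^{-1}=0$. Since $\partial^\alpha\Pi^m=\Pi^{m-|\alpha|}\partial^\alpha$, the claimed bound holds for $\phi-\Pi^m\phi$.

Now take $w=\Pi^m\phi+Q_k(\phi-\Pi^m\phi)$, where $Q_k$ is the $L^2(T)$ projection onto $P_k$. By inverse estimates, $Q_k$ is bounded for $N_T$ with a constant independent of $m$. ∎

Define $\|v\|_\circ^2=\sum_T\mu_T^2h_T^{-2s}\|v\|_T^2$. For $v\in V_h$, let $S_T^2$ be the sum of $S_F(v)^2$ over the interior faces that touch $T$.

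**Lemma 9.** Every $v\in V_h$ splits as $v=\tilde v+r$ with $\tilde v\in C^\infty(\overline\Omega)$ and $|r|_{l,T}\lesssim h_T^{s-l}S_T$ for $0\le l\le s$. Consequently

$$\|r\|_\circ+\|\mu D^s\tilde v\|\lesssim|v|_S,\qquad\|\tilde v\|_s\lesssim\|v\|+|v|_S.\tag{17}$$

*Proof.* There is a smooth partition of unity $\{\varphi_a\}$ on $\overline\Omega$, subordinate to the vertex patches, with $|D^l\varphi_a|\lesssim h_a^{-l}$ for $l\le s$. Here $h_a$ is the patch diameter. To obtain it, extend each hat function $\lambda_a$ to $\mathbb R^d$ with Lipschitz constant $C/h_a$, mollify $(\lambda_a-\frac1{2d+2})_+$ on a small multiple of $h_a$, and normalize.

Let $p_a$ be the polynomial that equals $v$ on one element of the patch of $a$. Set $\tilde v=\sum_a\varphi_ap_a$.

If $T'$ and $T''$ share a face $F$, expand the difference of the polynomials $v|_{T'}$ and $v|_{T''}$ in the normal variable. Its $L^2$ norm on the patch is then seen to be $\lesssim h_F^sS_F(v)$. Vertex patches in a Lipschitz domain are connected through faces, so $\|v-p_a\|_T\lesssim h_T^sS_T$ for each vertex $a$ of $T$.

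The local bounds follow from $r=\sum_a\varphi_a(v-p_a)$ and inverse estimates. For (17), use $D^s\tilde v=-D^sr$ on each element, and $\|\tilde v\|_s\lesssim\|\tilde v\|+|\tilde v|_s$. ∎

## 6. Stability and proof of Theorem 3

**Proposition 10.** For $h\le h_0$ and all $v\in V_h$,

$$\|v\|\lesssim\delta^s\Big(|v|_S+\sup_{0\ne w\in W_h}\frac{B(v,w)}{\|w\|_*}\Big).$$

*Proof.* Normalize $\|v\|=1$. Let $z\in H_0^1$ solve $L^*z=v$, and let $\sigma$ be as in Lemma 5(d). We smooth $z$ and then approximate the result in $W_h$.

**Step 1: scales.** Put $J=0$ in Case I, and $J=\lfloor\frac13\log_2(1/\delta)\rfloor$ in Case II. For $0\le j\le J$ let

$$t_j=2^{-7j/2},\qquad h_j=2^{1-j}h,\qquad\delta_j=A2^{-j}\delta.$$

The constant $A\ge2$ is fixed in Step 4. It depends only on $d$ and the constant $C$ in (14). Put $D_0=\Omega$, and $D_j=\Omega_{2t_j}$ for $j\ge1$.

For small $h_0$ we have $\delta_j\le\min\{t_j,t_*\}$, since $\delta_j/t_j\le A\delta^{1/6}$. The mesh condition, together with $h^{1/3}\le2^{-J}$, gives

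$$h_T\le h_j\quad\text{whenever }T\text{ meets }D_j.\tag{18}$$

Moreover,

$$\sum_j\delta_j^st_j^{-1/2}\lesssim\delta^s,\qquad\delta_J^{s-1/2}\lesssim\delta^s\mu\ \text{ on }\Omega_{\delta_J}.\tag{19}$$

The first bound holds because $s>\frac74$. In Case I the second follows from the definition of $\mu$. In Case II it follows from $2^{-J(s-1/2)}\lesssim\delta^{1/2}$.

**Step 2: a smooth test function.** Let $\vartheta^0=1$, $\vartheta^j=\vartheta_{t_j}$ for $1\le j\le J$, and $\vartheta^{J+1}=0$. Define

$$\chi_{ij}=\zeta_i(\vartheta^j-\vartheta^{j+1}),\qquad z_{ij}=\chi_{ij}z,\qquad g_{ij}=L^*z_{ij}.$$

Then $\sum\chi_{ij}=1$ and $\sum g_{ij}=v$. Also $\chi_{ij}=0$ on $\Gamma$ unless $j=J$. By Lemmas 5(a) and 6,

$$\|z_{ij}\|\lesssim1,\qquad\|g_{ij}\|\lesssim t_j^{-1/2}.$$

Let $K_{ij}$ and $\mathcal C_{ij}$ be the operators of Lemma 7 with $t=\delta_j$. Set

$$\phi_{ij}(x)=\int\rho_i(y)z_{ij}(x-\delta_jy)\,dy,\qquad\phi=\sum_{i,j}\phi_{ij}.$$

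By (12), $\phi_{ij}\in C_c^\infty(D_j)$. We claim that for every $\psi\in L^2(\Omega)$,

$$(\psi,L^*\phi)=\sum_{i,j}\Big[(K_{ij}\psi,g_{ij})+(\mathcal C_{ij}\psi,z_{ij})\Big]+\sum_i(\chi_{iJ}K_{iJ}\psi,\sigma)_\Gamma.\tag{20}$$

For smooth $\psi$,

$$(\psi,L^*\phi_{ij})=(K_{ij}L\psi,z_{ij})=(LK_{ij}\psi,z_{ij})+(\mathcal C_{ij}\psi,z_{ij}).$$

Apply Lemma 5(d) to $\chi_{ij}K_{ij}\psi$ and use (13). The first term on the right becomes $(K_{ij}\psi,g_{ij})+(\chi_{ij}K_{ij}\psi,\sigma)_\Gamma$. Density then proves (20).

Insert (15) in (20), and use (18) and (19). This gives

$$|(\psi,L^*\phi)|\lesssim\sum_jt_j^{-1/2}\|\psi\|_{D_j}+\delta_J^{-1/2}\|\psi\|_{\Omega_{\delta_J}}\lesssim\delta^s\|\psi\|_\circ.\tag{21}$$

Since $\phi$ has no jumps, duality yields

$$\|\phi\|_*\lesssim\delta^s.\tag{22}$$

For $\psi\in H^s$, insert (16) in (20) instead. This gives

$$|(\psi,L^*\phi)-(\psi,v)-(\psi,\sigma)_\Gamma|\lesssim\delta^s\big(\|\psi\|_s+\|\mu D^s\psi\|\big).\tag{23}$$

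**Step 3: $\phi$ detects $v$.** Split $v=\tilde v+r$ as in Lemma 9. The elementwise trace inequality, (18) and (19) give $\|r\|+\|r\|_\Gamma\lesssim\delta^s|v|_S$.

Apply (23) to $\tilde v$ and (21) to $r$. Since $v=0$ on $\Gamma$ and $B(v,\phi)=(v,L^*\phi)$, we obtain from (17)

$$|B(v,\phi)-1|\lesssim\delta^s(1+|v|_S).\tag{24}$$

**Step 4: a discrete test function.** By (14),

$$|\phi_{ij}|_{m+1}\lesssim(Cm)^{m+1}\delta_j^{-m-1},\qquad\varepsilon|\phi_{ij}|_{m+1}\lesssim(Cm)^{m+1}\delta_j^{-m+1/2}t_j^{-1/2}.$$

For the first bound, put all derivatives on the kernel. For the second, put one derivative on $z_{ij}$ and $m$ on the kernel. The differentiated kernel has mean zero, so we may subtract $\nabla z_{ij}(x)$ under the integral and apply Lemma 5(b) to $z_{ij}$.

Approximate each $\phi_{ij}$ elementwise by Lemma 8, and call the error $\xi_{ij}$. It vanishes on elements that do not meet $D_j$. Since $m^{m+1}/(m-1)!\le C^{m+1}$, there is $C_2$, independent of $A$, such that $N_{ij}=(\sum_TN_T(\xi_{ij})^2)^{1/2}$ satisfies

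$$N_{ij}\lesssim(C_2h_j/\delta_j)^{m+1},\qquad\varepsilon N_{ij}\lesssim(C_2h_j/\delta_j)^{m+1}\delta_j^{3/2}t_j^{-1/2}.$$

Fix $A\ge2C_2$, so that $C_2h_j/\delta_j\le h/\delta$. Put $\xi=\sum\xi_{ij}$ and $w=\phi-\xi\in W_h$. Define

$$\Xi^2=\sum_T\big(h_T^{s-1}+\varepsilon h_T^{s-2}\big)^2N_T(\xi)^2.$$

By (18) and $s\ge2$,

$$\Xi\lesssim h^{s-1}(h/\delta)^{m+1}\sum_{j=0}^J\Big(2^{-j}+2^{j/4}\frac{\delta^{3/2}}h\Big)\lesssim\delta^s.\tag{25}$$

In the last step we used (3) and $2^{J/4}\delta^{3/2}\le\delta^{17/12}\le h^{17/16}\le h$.

The elementwise trace inequality gives $\|\xi\|_*\lesssim\Xi$. With (22) and (25),

$$\|w\|_*\lesssim\delta^s.\tag{26}$$

By (4),

$$B(v,\xi)=\sum_T(L\tilde v,\xi)_T+\sum_T(Lr,\xi)_T+\sum_{F\not\subset\Gamma}\varepsilon([\partial_nv],\{\xi\})_F.$$

Since $\xi\perp P_k$ on each element, the Bramble–Hilbert lemma gives

$$|(L\tilde v,\xi)_T|\lesssim(h_T^{s-1}+\varepsilon h_T^{s-2})\|\tilde v\|_{s,T}\|\xi\|_T.$$

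Lemma 9 gives $\|Lr\|_T\lesssim(h_T^{s-1}+\varepsilon h_T^{s-2})S_T$. For the face terms, use $\|[\partial_nv]\|_F\le h_F^{s-3/2}S_F(v)$ and $\|\xi\|_{\partial T}\lesssim h_T^{-1/2}N_T(\xi)$. Altogether, by (17) and (25),

$$|B(v,\xi)|\lesssim\Xi\,(\|\tilde v\|_s+|v|_S)\lesssim\delta^s(1+|v|_S).$$

Combining this with (24),

$$1\le B(v,w)+C\delta^s(1+|v|_S).$$

Choose $h_0$ so that $C\delta^s\le\frac12$. This choice is independent of $m$, because $\delta\le h^{3/4}$. Now (26) proves the proposition. ∎

**Proof of Theorem 3.** Let $Iu\in V_h$ be the Lagrange interpolant of $u$. It is defined because $s\ge2$ and $d\le3$, and it satisfies

$$|u-Iu|_{l,T}\lesssim h_T^{s-l}|u|_{s,T}\qquad(0\le l\le s).$$

The derivatives of $u$ of order at most $k$ have no jumps. Trace inequalities therefore give

$$|Iu|_S+|||u-Iu|||\lesssim\|\mu D^su\|.$$

By (4), $B(u,w)=(f,w)$ for all $w\in W_h$. Hence (5) gives

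$$\mathcal J(u_h)\le\mathcal J(Iu)\le|Iu|_S^2+|||u-Iu|||^2\lesssim\|\mu D^su\|^2.$$

Proposition 10, applied to $u_h-Iu$, yields

$$\|u_h-Iu\|\lesssim\delta^s\big(\mathcal J(u_h)^{1/2}+\mathcal J(Iu)^{1/2}\big)\lesssim\delta^s\|\mu D^su\|.$$

Finally, $\|u-Iu\|\lesssim h^s|u|_s$, and $h^s\le\delta^s=h^{k+1-(k+1)/(k+m+2)}$. ∎

## References

1. C. Wang, J. Wang, Primal-dual weak Galerkin finite element methods for elliptic Cauchy problems, arXiv:1806.01583 (2018).
2. H.-G. Roos, M. Stynes, Some open questions in the numerical analysis of singularly perturbed differential equations, *Comput. Methods Appl. Math.* 15 (2015).
3. V. John, P. Knobloch, J. Novo, Finite elements for scalar convection-dominated equations and incompressible flow problems: a never ending story?, *Comput. Vis. Sci.* 19 (2018).
4. B. García-Archilla, V. John, J. Novo, On the convergence order of the finite element error in the kinetic energy for high Reynolds number incompressible flows, *Comput. Methods Appl. Mech. Engrg.* 385 (2021), 114032.
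5. C. Johnson, U. Nävert, J. Pitkäranta, Finite element methods for linear hyperbolic problems, *Comput. Methods Appl. Mech. Engrg.* 45 (1984).
6. C. Johnson, J. Pitkäranta, An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation, *Math. Comp.* 46 (1986).
7. E. Burman, P. Hansbo, Edge stabilization for Galerkin approximations of convection–diffusion–reaction problems, *Comput. Methods Appl. Mech. Engrg.* 193 (2004).
8. T. Peterson, A note on the convergence of the discontinuous Galerkin method for a scalar hyperbolic equation, *SIAM J. Numer. Anal.* 28 (1991).
9. G. Zhou, How accurate is the streamline diffusion finite element method?, *Math. Comp.* 66 (1997).
10. B. Cockburn, B. Dong, J. Guzmán, Optimal convergence of the original DG method for the transport-reaction equation on special meshes, *SIAM J. Numer. Anal.* 46 (2008).
11. L. Demkowicz, J. Gopalakrishnan, A class of discontinuous Petrov–Galerkin methods. Part I: the transport equation, *Comput. Methods Appl. Mech. Engrg.* 199 (2010).
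12. D. Broersen, W. Dahmen, R. Stevenson, On the stability of DPG formulations of transport equations, *Math. Comp.* 87 (2018).
13. E. Burman, Stabilized finite element methods for nonsymmetric, noncoercive, and ill-posed problems. Part I, *SIAM J. Sci. Comput.* 35 (2013).
14. W. Dahmen, C. Huang, C. Schwab, G. Welper, Adaptive Petrov–Galerkin methods for first order transport equations, *SIAM J. Numer. Anal.* 50 (2012).
15. K. O. Friedrichs, The identity of weak and strong extensions of differential operators, *Trans. Amer. Math. Soc.* 55 (1944).
16. G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998).
17. J. Traub, G. Wasilkowski, H. Woźniakowski, *Information-Based Complexity*, Academic Press, 1988.
18. I. Babuška, S. Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, *SIAM J. Numer. Anal.* 34 (1997).
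19. J. M. Melenk, S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, *Math. Comp.* 79 (2010).
20. R. Stevenson, The completion of locally refined simplicial partitions created by bisection, *Math. Comp.* 77 (2008).
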